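\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{The Least Negativity of a Phase Space Distribution.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Wigner proved that a phase space distribution which is linear in the state and has the correct position and momentum marginals must take negative values. We find the best quantitative form of this theorem. The worst-case negative mass is at least $1$, and $1$ is attained. For any $K$ quadrature marginals the optimal constant is $K-1$, with an exact trade-off against errors in the marginals. Under translation covariance, one correct marginal already forces infinite negativity. If linearity is dropped, the optimal constant is $1/2$ for any three quadratures, and it lies between $K-4$ and $K-2$ for almost every choice of $K$ quadratures.
\end{abstract}

\section{Introduction}
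A classical ensemble is a probability distribution on phase space. The statistics of the position, of the momentum, or of any linear combination of them (a quadrature) are obtained by projecting this distribution on a line. Quantum mechanics predicts all these projections, and one may ask for a distribution which has them. Wigner \cite{wigner} showed that if the distribution is a Hermitian form in the wave function and has the correct position and momentum marginals, then it is negative somewhere for some state. This is the central theorem of the account by Nassimi \cite{nassimi}. Its proof does not say how much negativity is needed, and that is the question answered here.

Srinivas and Wolf \cite{srinivas} gave another proof of Wigner's theorem. Hudson \cite{hudson} showed that Gaussians are the only pure states with a nonnegative Wigner function, and Janssen \cite{janssen} showed that for other bilinear distributions, too, positivity is exceptional. These results concern the presence of negative values and not their size.

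The quantitative results closest to ours keep positivity and give up the marginals. Werner \cite{werner} bounded the errors of a joint measurement of position and momentum, by averaging it over translations with an invariant mean. Heinosaari, Schultz, Toigo and Ziman \cite{hstz} used the same averaging to prove that position and momentum are maximally incompatible: if each is mixed with trivial noise, keeping a weight $\lambda$, they are jointly measurable only for $\lambda\le1/2$. We borrow the averaging. The rest of their argument rests on positivity, which is not available for a signed distribution. Their bound is recovered from Theorem 1 below by taking two quadratures and zero negativity.

One may also give up linearity. For two marginals the product distribution is then a positive solution \cite{cz}. Tsirelson \cite{tsirelson} found an inequality for three quadratures which holds for every positive distribution and fails for some quantum states. Pl\'avala et al.\ \cite{plavala} generalized it, and Zaw and Scarani \cite{zaw} treated all its three-angle variants. Their bounds put the largest violation between $0.128$ and $0.193$ of the classical range. We find the largest violation over all linear inequalities for three quadrature distributions, and we find it to within an additive constant for $K$ generic quadratures.

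\section{Distribution functions and their marginals}
We take one degree of freedom, put $\hbar=1$, and write $z=(q,p)$. Fix $K\ge2$ pairwise non-parallel unit vectors $n_j=(\cos\theta_j,\sin\theta_j)$, and call this set of directions $\Theta$. Put $x_j=n_j\cdot z$ and $\hat x_j=n_j\cdot\hat z$. In a given state, $\rho_j$ is the probability density of $\hat x_j$. For a measure $\mu$ on the plane, $\pi_j\mu$ is its image under $x_j$, and $\|\mu\|$ is its total variation norm.

The \emph{negativity} of a real measure of total mass one is the mass of its negative part,
\[
N(\mu)=\tfrac12(\|\mu\|-1).
\]
If $0\le f\le1$, then $-N(\mu)\le\int f\,d\mu\le1+N(\mu)$.

A \emph{linear distribution} is a sesquilinear map $(\phi,\psi)\mapsto P_{\phi,\psi}$ from $L^2(\mathbb R)$ to finite complex measures on the plane, such that $P_\psi=P_{\psi,\psi}$ is real and has total mass $\|\psi\|^2$. This is Wigner's hypothesis, condition (i) of \cite{nassimi}. Its negativity and the errors of its marginals are
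\[
N(P)=\sup_{\|\psi\|=1}N(P_\psi),\qquad
\Delta_j(P)=\sup_{\|\psi\|=1}\ \sup_{E\subset\mathbb R}\ |\pi_jP_\psi(E)-\rho_j(E)|,
\]
where $E$ runs over Borel sets. A distribution which is not integrable for some state is counted as having $N(P)=\infty$. Wigner's theorem says that $\Delta_1=\Delta_2=0$ implies $N(P)>0$.

\medskip\noindent\textbf{Theorem 1.} \emph{(a) Every linear distribution satisfies}
\begin{equation}\label{main}
N(P)+\sum_{j=1}^K\Delta_j(P)\ \ge\ K-1 .
\end{equation}
\emph{(b) Let $0\le\Delta\le1-1/K$ and $\varepsilon>0$. There is a linear distribution, given by integrable densities, with all $\Delta_j(P)\le\Delta$ and $N(P)\le K-1-K\Delta+\varepsilon$. For $K=2$ one can take $\varepsilon=0$.}

\medskip
Condition (iii) of \cite{nassimi} asks that translating the state in phase space translate its distribution. The distributions with this property form Cohen's class \cite{cohen}: the Fourier transform of $P_\psi$ is $\Phi(\xi)\langle\psi|e^{i\xi\cdot\hat z}|\psi\rangle$ for a fixed kernel $\Phi$.

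\medskip\noindent\textbf{Theorem 2.} \emph{Let $\Phi$ be continuous on $\mathbb R^2$, with $\Phi(s,0)=1$ for all $s$. For every $\psi$ outside a meagre subset of $L^2(\mathbb R)$, the function $\Phi(\xi)\langle\psi|e^{i\xi\cdot\hat z}|\psi\rangle$ is not the Fourier transform of a finite measure. Every translation covariant linear distribution with even one correct quadrature marginal has $N(P)=\infty$.}

\medskip
Finally, we let the distribution depend on the density operator $\rho$ in an arbitrary way, and define
\[
N_*(\Theta)=\sup_\rho\ \inf\{N(\mu):\ \pi_j\mu=\rho_j\ \text{for all }j\}.
\]
Let $V(\Theta)$ be the least number such that, for all bounded real Borel functions $f_j$,
\begin{equation}\label{V}
0\le\sum_jf_j(x_j)\le1\ \text{ on }\mathbb R^2
\quad\Longrightarrow\quad
-V\le\sum_jf_j(\hat x_j)\le1+V .
\end{equation}
This is the largest violation of an inequality of Tsirelson's type. Clearly $V\le N_*$.

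\medskip\noindent\textbf{Theorem 3.} \emph{(a) For every $\Theta$ we have $N_*(\Theta)\le K-2$.}

\noindent\emph{(b) For any three directions, $V(\Theta)=N_*(\Theta)=1/2$.}

\noindent\emph{(c) Suppose that $K\ge3$ and that the slopes $\tan\theta_j$ are algebraically independent over $\mathbb Q$, as they are for almost every $\Theta$. Then}
\[
V(\Theta)\ \ge\ \frac{(K-1)(K-2)}{K+1}\ =\ K-4+\frac6{K+1}.
\]

\section{Weyl operators}
Put $e_\xi(z)=e^{i\xi\cdot z}$, $D(\xi)=e^{i\xi\cdot\hat z}$ and $\omega(\xi,\eta)=\xi_1\eta_2-\xi_2\eta_1$. Then
\begin{equation}\label{weyl}
D(\xi)D(\eta)=e^{-i\omega(\xi,\eta)/2}D(\xi+\eta).
\end{equation}
We use Slawny's theorem \cite{slawny}: any two families of unitaries satisfying (\ref{weyl}), continuous in $\xi$ or not, generate isomorphic $C^*$-algebras, with generators corresponding to generators. The norm and the spectrum of a finite sum $\sum c_\xi D(\xi)$ may therefore be computed in any such family.

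The first lemma says that almost commuting Weyl operators have approximate common eigenvectors. These play the role of the grid states of Gottesman, Kitaev and Preskill \cite{gkp}.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $H$ be a countable abelian group, let $\sigma:H\to\{\pm1\}$ be a function, and let $\xi_\nu:H\to\mathbb R^2$, $\nu=1,2,\dots$, be additive maps. Assume that $\sigma\equiv1$ or that the maps $\xi_\nu$ are injective. Suppose that, for all $v,w\in H$,}
\[
e^{-i\omega(\xi_\nu(v),\xi_\nu(w))/2}\ \longrightarrow\ \sigma(v)\sigma(w)\sigma(v+w).
\]
\emph{Then there are unit vectors $\psi_\nu\in L^2(\mathbb R)$ with $\langle\psi_\nu|D(\xi_\nu(v))|\psi_\nu\rangle\to\sigma(v)$ for every $v$.}

\medskip\noindent\emph{Proof.} Realize (\ref{weyl}) on $\ell^2(\mathbb R^2)$ by $D(\xi)|\eta\rangle=e^{-i\omega(\xi,\eta)/2}|\xi+\eta\rangle$. Given a finite $S\subset H$ and $\varepsilon>0$, choose a finite $\Gamma\subset H$ with $|\Gamma\triangle(\Gamma+v)|\le\varepsilon^2|\Gamma|$ for $v\in S$. A large box in the group generated by $S$ will do. Let $m$ be the law of $\xi_\nu(w)$ for $w$ uniform in $\Gamma$. By assumption $\sigma$ may be regarded as a function on $\xi_\nu(H)$. Put
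\[
\Omega=\sum_\eta\sqrt{m(\eta)}\,\sigma(\eta)|\eta\rangle,\qquad E_v=\sigma(v)D(\xi_\nu(v)).
\]
Up to an error which tends to zero with $\nu$, the vector $E_v\Omega$ is $\Omega$ with $m$ replaced by $m(\cdot-\xi_\nu(v))$. Since $(\sqrt a-\sqrt b)^2\le|a-b|$, we get $\|E_v\Omega-\Omega\|\le\varepsilon+o(1)$ for $v\in S$. Hence the bottom of the spectrum of $\sum_{v\in S}(E_v-1)^*(E_v-1)$ tends to zero. The spectrum is the same on $L^2(\mathbb R)$, and a diagonal argument over $S$ gives the vectors $\psi_\nu$. QED.

\medskip
For any function $\Phi:\mathbb R^2\to\mathbb C$ and any trigonometric polynomial $f=\sum c_\xi e_\xi$, put
\[
M_\Phi(f)=\sum c_\xi\,\Phi(\xi)D(\xi).
\]
The choice $\Phi=1$ is Weyl's rule. We call $\Phi$ a \emph{$C$-multiplier} if $\|M_\Phi(f)\|\le C\|f\|_\infty$ for all such $f$. In particular $|\Phi|\le C$. The next lemma shows that a multiplier is small on almost all of an irrational lattice. It replaces positivity in our arguments.

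\medskip\noindent\textbf{Lemma 2.} \emph{Let $\Phi$ be a $C$-multiplier, and let $a,b\in\mathbb R^2$ with $\omega(a,b)/2\pi$ irrational. For each integer $R\ge1$ there is an $L_0$ such that, for all integers $L\ge L_0$ and all $\xi_0\in\mathbb R^2$,}
\begin{equation}\label{box}
\sum_{|m|\le R}\ \sum_{|l|\le L}|\Phi(\xi_0+ma+lb)|^2\le1440\,C^2L .
\end{equation}
\emph{Consequently $L^{-2}\sum_{m,l=1}^L|\Phi(\xi_0+ma+lb)|^2\to0$ as $L\to\infty$, uniformly in $\xi_0$.}

\medskip\noindent\emph{Proof.} Put $\alpha=\omega(a,b)$, and realize (\ref{weyl}) on $\ell^2(\mathbb R)$ by
\[
D(sa+tb)|x\rangle=e^{-i\alpha s(x+t/2)}|x+t\rangle .
\]
Write $\xi_0=s_0a+t_0b$ and $\xi_{ml}=\xi_0+ma+lb$. The numbers
\[
\kappa_{ml}=\Big(1-\frac{|m|}{2R}\Big)_+\Big(1-\frac{|l|}{2L}\Big)_+
\]
are the Fourier coefficients of a Fej\'er kernel $J\ge0$ of mean one on the torus $\mathbb T^2$. They are at least $1/4$ on the box in (\ref{box}). For $\phi,\psi\in\ell^2(\mathbb R)$ and $\vartheta\in\mathbb T^2$ define
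\[
g_{\phi,\psi}(\vartheta)=\sum_{m,l}\kappa_{ml}\Phi(\xi_{ml})\langle\phi|D(\xi_{ml})|\psi\rangle\,e^{i(m\vartheta_1+l\vartheta_2)} .
\]
Let $d\vartheta$ be the normalized measure on $\mathbb T^2$. If $|h|\le1$, the trigonometric polynomial
\[
f(z)=e_{\xi_0}(z)\int J(\vartheta_1+a\cdot z,\ \vartheta_2+b\cdot z)\,h(\vartheta)\,d\vartheta
\]
has $|f|\le1$ and $\langle\phi|M_\Phi(f)|\psi\rangle=\int g_{\phi,\psi}h\,d\vartheta$. Therefore
\begin{equation}\label{L1}
\int|g_{\phi,\psi}|\,d\vartheta\le C\|\phi\|\|\psi\| .
\end{equation}

Take $\psi=\sum_{x=1}^L\epsilon_x|x\rangle$ and $\phi=\sum_{y=1-2L}^{3L}\epsilon'_y|y+t_0\rangle$, with independent random signs. The right side of (\ref{L1}) is $\sqrt5\,CL$. We have $g_{\phi,\psi}=\sum\epsilon_x\epsilon'_y\,g_{xy}$, where
\[
|g_{x,x+l}(\vartheta)|=\Big|\sum_m\kappa_{ml}\Phi(\xi_{ml})\,e^{im\vartheta_1-i\alpha m(t_0+l)/2}\,e^{-i\alpha mx}\Big| .
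\]
Since $\alpha/2\pi$ is irrational, the matrix $L^{-1}\sum_{x=1}^Le^{i\alpha(m-m')x}$, indexed by $|m|,|m'|<2R$, tends to the identity. So for $L\ge L_0(R,\alpha)$ and every $\vartheta$,
\[
\sum_{x,y}|g_{xy}(\vartheta)|^2\ \ge\ \frac L2\sum_{m,l}\kappa_{ml}^2|\Phi(\xi_{ml})|^2\ \ge\ \frac L{32}\,\Sigma,
\]
where $\Sigma$ is the left side of (\ref{box}). Khintchine's inequality states that $\mathbb E|\sum\epsilon_xc_x|\ge3^{-1/2}(\sum|c_x|^2)^{1/2}$. Applying it in $y$, then Minkowski's inequality, and then Khintchine's inequality in $x$, we get
\[
\mathbb E|g_{\phi,\psi}(\vartheta)|\ge\tfrac13\Big(\sum_{x,y}|g_{xy}(\vartheta)|^2\Big)^{1/2}.
\]
Averaging (\ref{L1}) over the signs gives $\frac13(L\Sigma/32)^{1/2}\le\sqrt5\,CL$, which is (\ref{box}).

The square $[1,L]^2$ is covered by at most $1+L/2R$ translates of the box. The upper limit of the mean square is thus at most $720C^2/R$, and $R$ is arbitrary. QED.

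\section{Proof of the impossibility of a negativity below $K-1$}\label{lower}
Here we prove Theorem 1(a). The idea is to find a state in which each of $K$ events, one for each quadrature, is almost certain, while the distribution gives almost no weight to their intersections. By inclusion and exclusion, the region where none of them occurs then has weight close to $1-K$.

We may assume that $N=N(P)$ is finite. For bounded Borel $f$, the formula $\langle\phi|M(f)|\psi\rangle=\int f\,dP_{\phi,\psi}$ then defines a bounded operator. We have $M(1)=1$, and with $C=2(1+2N)$,
\begin{equation}\label{props}
\begin{array}{ll}
\|M(f)\|\le C\|f\|_\infty, & \\[2pt]
M(f)\ge-N & \text{if }0\le f\le1,\\[2pt]
M(g(x_j))\ge g(\hat x_j)-\Delta_j\qquad & \text{if }0\le g\le1.
\end{array}
\end{equation}

\medskip\noindent\textbf{Lemma 3.} \emph{There is a function $\Phi$ with $\Phi(0)=1$ such that $M_\Phi$ satisfies (\ref{props}) for all trigonometric polynomials $f$ and $g$. If $P$ is translation covariant, then $M(e_\xi)=\Phi(\xi)D(\xi)$.}

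\medskip\noindent\emph{Proof.} Let $T_w$ be the unitary translation with $T_w^*\hat zT_w=\hat z+w$. Each of the maps
\[
M_w(f)=T_w^*\,M(f(\cdot-w))\,T_w
\]
satisfies (\ref{props}). Following \cite{werner}, let $\bar M(f)$ be the average of $M_w(f)$ over $w$, taken on matrix elements, with respect to a translation invariant mean on the bounded functions on $\mathbb R^2$. Then $\bar M$ satisfies (\ref{props}) too.

Since $M_w(e_\xi)=e^{-i\xi\cdot w}T_w^*M(e_\xi)T_w$, invariance of the mean gives $T_v^*\bar M(e_\xi)T_v=e^{i\xi\cdot v}\bar M(e_\xi)$. The operator $D(\xi)$ obeys the same relation. So $D(\xi)^*\bar M(e_\xi)$ commutes with all $T_v$, and by irreducibility it is a scalar $\Phi(\xi)$. In the covariant case $M_w=M$ for every $w$. QED.

\medskip
Choose positive multiples $v_j$ of $n_j$ such that all $\omega(v_j,v_k)/\pi$, $j\ne k$, are irrational. Generic lengths have this property. Fix an integer $R\ge2$. For $t\in\{1,\dots,L\}^K$ put $\xi_j=t_jv_j$, and consider two conditions on $t$, with a tolerance $\eta>0$:
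\begin{itemize}
\item[(A)] every $\omega(\xi_j,\xi_k)$ is within $\eta$ of $4\pi\mathbb Z$;
\item[(B)] $|\Phi(\sum_jm_j\xi_j)|<\eta$ for every $m\in\mathbb Z^K$ which has all $|m_j|<R$ and at least two nonzero entries.
\end{itemize}

Every nonzero integer combination of the monomials $t_jt_k\,\omega(v_j,v_k)/4\pi$, $j<k$, has an irrational coefficient. By Weyl's equidistribution theorem these monomials are jointly equidistributed modulo one. So the fraction of $t$ satisfying (A) has a positive limit as $L\to\infty$.

The fraction satisfying (B) tends to one. Indeed, if $m_jm_k\neq0$, apply Lemma 2 with $a=m_jv_j$ and $b=m_kv_k$, and absorb the other terms in $\xi_0$.

Hence (A) and (B) hold together for some $t$. Make such a choice for each $\eta=1/\nu$. Lemma 1, with $H=\mathbb Z^K$ and $\sigma\equiv1$, gives unit vectors $\psi_\nu$ in which $\langle D(\sum m_j\xi_j)\rangle\to1$ for each $m$.

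Now let
\[
g(s)=\Big|\frac1R\sum_{r=0}^{R-1}e^{irs}\Big|^2,\qquad f(z)=\prod_{j=1}^K\big(1-g(\xi_j\cdot z)\big).
\]
Both functions take values in $[0,1]$. Also $g(0)=1$, and the constant term of $g$ is $\gamma=1/R$. Expand the product in exponentials. By (B), the terms with at least two nonconstant factors contribute $o(1)$ to $M_\Phi(f)$ in norm. Thus
\[
M_\Phi(f)=(1-\gamma)^{K-1}\Big[1-\gamma-\sum_j\big(M_\Phi(g(\xi_j\cdot z))-\gamma\big)\Big]+o(1).
\]
In the state $\psi_\nu$ we have $\langle g(\xi_j\cdot\hat z)\rangle\to g(0)=1$. The last two lines of (\ref{props}) therefore give
\[
-N\le(1-\gamma)^{K-1}\Big[1+(K-1)\gamma-K+\sum_j\Delta_j\Big].
\]
Letting $R\to\infty$ proves (\ref{main}). QED.

\section{Distributions which reach the bound}
Let $G_s$ be the centred normal density with standard deviation $s$. For $K=2$ we may use $(x_1,x_2)$ as coordinates and put
\begin{equation}\label{two}
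P_\rho=\rho_1\otimes G_1+G_1\otimes\rho_2-G_1\otimes G_1 .
\end{equation}
This has the correct marginals and negativity at most $1$. For $K\ge3$ the $x_j$ are linearly dependent, and a different construction is needed.

Let $n_j^\perp$ be a unit vector orthogonal to $n_j$, and put
\[
y_j=n_j^\perp\cdot z,\qquad c=\min_{i\ne j}|n_i\cdot n_j^\perp|>0,\qquad [x]=1+|x| .
\]
We first show that small errors in the marginals can be removed linearly and at small cost.

\medskip\noindent\textbf{Lemma 4.} \emph{Let $Z$ be the space of $K$-tuples $h=(h_j)$ of real integrable functions on $\mathbb R$, each of integral zero, with norm $\sum\|h_j\|_1$. There is a linear map $\mathcal R:Z\to L^1(\mathbb R^2)$ with $\|\mathcal R\|\le4$ and $\pi_j\mathcal Rh=h_j$ for all $j$.}

\medskip\noindent\emph{Proof.} Put $L=2K/c$. In the coordinates $(x_j,y_j)$ let $S_j(x)=(\delta_x-G_1)\otimes G_{L[x]}$, and define
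\[
Sh=\sum_j\int h_j(x)S_j(x)\,dx .
\]
This is an integrable function, and $\|S\|\le2$. The $j$-th term has $j$-th marginal $h_j$, because $\int h_j=0$. From $\|G_s(\cdot-u)-G_s\|_1\le|u|/s$ we get, for $i\ne j$,
\[
\|\pi_iS_j(x)\|\le\frac{\int|x-t|\,G_1(t)\,dt}{cL[x]}\le\frac1{cL}.
\]
So the map $h\mapsto(\pi_jSh)_j$ is an operator $1+E$ on $Z$ with $\|E\|\le1/2$. Take $\mathcal R=S(1+E)^{-1}$. QED.

\medskip
Fix a large $\Lambda$. For a nonzero number or vector $w$, let $U_w$ be the law of $\pm e^sw$, where $s$ is uniform on $[0,\Lambda]$ and the sign is fair and independent of $s$. For a number $r>0$, the law $U_r$ has density $1/(2\Lambda|x|)$ on $r\le|x|\le re^\Lambda$. It follows that
\begin{equation}\label{U}
\|U_r-U_{r'}\|\le\frac2\Lambda\Big|\log\frac r{r'}\Big|,\qquad
\|U_r(\cdot-u)-U_r\|\le\frac{2|u|}{\Lambda r}.
\end{equation}
Below, $\approx$ means equality up to a measure of norm $O(1/\Lambda)$, with a constant depending only on $\Theta$.

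For the positive part, let $A_j(x)=\delta_x\otimes U_{[x]}$ in the coordinates $(x_j,y_j)$. By (\ref{U}),
\begin{equation}\label{A}
\pi_jA_j(x)=\delta_x,\qquad \pi_iA_j(x)\approx U_{[x]}\quad(i\ne j).
\end{equation}

For the negative part we construct, for each point $z$, a probability density $B(z)$ on the plane with
\begin{equation}\label{B}
(K-1)\,\pi_iB(z)\approx\sum_{j\ne i}U_{[x_j(z)]}\qquad\text{for every }i.
\end{equation}
Let $k$ be the first index which minimizes $|x_k(z)|$. Put $r=[x_k(z)]$ and $R=1+|z|$, so that $1\le r\le R$. Any two of the $x_j$ are coordinates on the plane. Hence for $j\ne k$ the ratio $[x_j(z)]/R$ is bounded above and below, and $U_{[x_j(z)]}\approx U_R$. For $i\ne k$ put
\[
w_i=r\,n_i+(2R/c)\,n_i^\perp .
\]
Then $x_i(w_i)=r$, and $R\le|x_l(w_i)|\le3R/c$ for $l\ne i$. Let $B(z)$ be the measure $(K-1)^{-1}\sum_{i\ne k}U_{w_i}$ convolved with the standard normal density on the plane. By (\ref{U}) the convolution changes the marginals by $O(1/\Lambda)$. Both sides of (\ref{B}) are now $\approx(K-1)U_R$ if $i=k$, and $\approx U_r+(K-2)U_R$ if $i\ne k$. This proves (\ref{B}).

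Let $Q_\rho$ be the Husimi density of $\rho$. It is nonnegative and linear in $\rho$, and $\pi_jQ_\rho=\rho_j*G_{1/\sqrt2}$. Define
\[
A_j\rho=\int A_j(x)\rho_j(x)\,dx,\qquad
P^0_\rho=\sum_jA_j\rho-(K-1)\int B(z)Q_\rho(z)\,dz .
\]
This is an integrable function, linear in $\rho$, with total mass one and negativity at most $K-1$.

Since $\log[x]$ is $1$-Lipschitz, (\ref{U}) gives
\[
\int U_{[x]}\,(\pi_jQ_\rho)(x)\,dx\approx\int U_{[x]}\,\rho_j(x)\,dx .
\]
Together with (\ref{A}) and (\ref{B}), this gives $\pi_iP^0_\rho\approx\rho_i$, uniformly in $\rho$. Therefore
\[
P_\rho=P_\rho^0+\mathcal R\big((\rho_i-\pi_iP^0_\rho)_i\big)
\]
is a linear distribution with exact marginals, and $N(P)\le K-1+O(1/\Lambda)$.

Finally, take $t=1-K\Delta/(K-1)$ and form the mixture
\[
tP_\rho+\frac{1-t}K\sum_jA_j\rho .
\]
Its errors are at most $(1-t)(K-1)/K=\Delta$, and its negativity is at most $tN(P)$. For large $\Lambda$ this proves Theorem 1(b). For $K=2$, use (\ref{two}) as $P_\rho$. QED.

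\section{Distributions which follow translations of the state}
We prove Theorem 2. The main step is to show that \emph{a continuous $\Phi$ with $\Phi(s,0)=1$ is not a $C$-multiplier for any $C$}. We find a triangular pattern in the values of $\Phi$, and then use the classical argument that triangular truncation of matrices is unbounded \cite{kp}.

Suppose that $\Phi$ is a $C$-multiplier. Taking the limit along a fixed free ultrafilter on the integers $L$, define
\[
d(t)=\lim\ \frac1L\sum_{l=1}^L|\Phi(l,t)|^2 .
\]
Apply (\ref{box}) with $a=(0,\beta)$ and $b=(1,0)$, where $\beta>0$ and $\beta/2\pi$ is irrational. It gives $\sum_{m=1}^Rd(m\beta)\le1440C^2$. Choosing first $R$ large and then $\beta$ small, we find $t>0$ for which both $t$ and $d(t)$ are as small as we wish.

Fix an integer $r\ge2$ and a number $\eta>0$. We choose $s_1,t_1,s_2,t_2,\dots,s_r,t_r$, in this order, so that every $s_jt_k$ is within $\eta$ of $4\pi\mathbb Z$ and
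\begin{equation}\label{tri}
|\Phi(s_j,t_k)-1|<\eta\quad(j\le k),\qquad|\Phi(s_j,t_k)|<\eta\quad(j>k).
\end{equation}
Let $Q>4\pi/\eta$ be an integer, and start with $s_1=1$.

When $s_1,\dots,s_k$ are known, continuity shows that every sufficiently small $t_k$ satisfies the conditions with $j\le k$. We choose it so that, in addition, $d(t_k)<\eta^2Q^{-r}/(2r)$.

Now suppose that $t_1,\dots,t_{j-1}$ are known. For some arbitrarily large $L$, fewer than $LQ^{-r}/2$ integers $l\in[1,L]$ have $|\Phi(l,t_k)|\ge\eta$ for some $k<j$. On the other hand, divide the torus $(\mathbb R/4\pi\mathbb Z)^{j-1}$ into $Q^{j-1}$ equal cubes. One cube contains the point $(lt_k)_{k<j}$ for at least $LQ^{-r}$ values of $l$. Subtracting the smallest of these values from the others, we find at least $LQ^{-r}-1$ integers $l\in[1,L]$ with all $lt_k$ within $\eta$ of $4\pi\mathbb Z$. So a suitable $s_j$ exists.

Make these choices for $\eta=1/\nu$. Lemma 1, with $H=\mathbb Z^{2r}$ and generators sent to $(s_j,0)$ and $(0,t_k)$, gives states $\psi_\nu$ in which $\langle D(s_j,t_k)\rangle\to1$ for all $j,k$. Put
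\[
f(q,p)=\sum_{j\ne k}\frac{e^{is_jq}\,e^{it_kp}}{k-j}.
\]
By Hilbert's inequality the matrix with entries $1/(k-j)$ off the diagonal, and zero on it, has norm at most $\pi$. Hence $\|f\|_\infty\le\pi r$. By (\ref{tri}),
\[
\langle\psi_\nu|M_\Phi(f)|\psi_\nu\rangle\ \longrightarrow\ \sum_{j<k}\frac1{k-j}\ \ge\ r(\log r-1).
\]
Thus $\pi C\ge\log r-1$ for every $r$, which is impossible.

To pass to individual states, let $m(\psi)$ be the supremum of $|\langle\psi|M_\Phi(f)|\psi\rangle|$ over trigonometric polynomials with $\|f\|_\infty\le1$. This function is lower semicontinuous. It is finite whenever $\Phi(\xi)\langle\psi|D(\xi)|\psi\rangle$ is the Fourier transform of a finite measure. If it were finite on a non-meagre set, one of the closed sets $\{m\le n\}$ would contain a ball. By the parallelogram identity, $m$ would then be bounded on a ball around the origin, and $\Phi$ would be a multiplier. This proves the first statement of Theorem 2.

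For the second, suppose that $P$ is covariant and $N(P)<\infty$. After a rotation, the correct marginal is that of the position. By Lemma 3, $\Phi$ is a multiplier and $\int e_\xi\,dP_\psi=\Phi(\xi)\langle\psi|D(\xi)|\psi\rangle$. Taking a Gaussian $\psi$ shows that $\Phi$ is continuous and that $\Phi(s,0)=1$. We have just seen that this is impossible. QED.

\section{Distributions which are not linear in the state}
\subsection{Upper bounds}
For Theorem 3(a), start from the positive measure $\mu_0=\rho_1\otimes\rho_2$ in the coordinates $(x_1,x_2)$. For each $j\ge3$, add the function $h_j(x_j)G_L(y_j)$, where $h_j=\rho_j-\pi_j\mu_0$. This term has negative mass at most $1$ and $j$-th marginal $h_j$. Since $\int h_j=0$, its other marginals tend to zero in $L^1$ as $L\to\infty$, by dominated convergence. Lemma 4 removes the remaining errors at vanishing cost. So $N_*\le K-2$.

For $K=3$ we can do better. Multiply the $x_j$ by nonzero constants so that $x_1+x_2+x_3=0$, and identify phase space with this plane in $\mathbb R^3$.

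We use the known fact that the convolution of a Wigner function with itself is nonnegative. To see it, let $\chi(\xi)=\mathrm{Tr}\,\rho D(\xi)$. The matrices $\mathrm{Tr}\,\rho D(\xi_j)^*D(\xi_k)$ and $\mathrm{Tr}\,\rho D(\xi_k)D(\xi_j)^*$ are positive semidefinite, and their entrywise product is $\chi(\xi_k-\xi_j)^2$. By Bochner's theorem, $\chi^2$ is the characteristic function of a probability measure. Thus there are random variables $S_1,S_2,S_3$ with $S_1+S_2+S_3=0$, such that $S_j$ has law $\rho_j*\rho_j$.

Given these, draw $(a_j,b_j)$ from the conditional law of two independent $\rho_j$-distributed variables whose sum is $S_j$. Then $a_j$ and $b_j$ both have law $\rho_j$, and $\sum_j(a_j+b_j)=0$. So the following four random points all lie in phase space:
\[
\begin{array}{ll}
Z_1=(-a_2-b_3,\ a_2,\ b_3), & Z_2=(b_1,\ -a_3-b_1,\ a_3),\\[3pt]
Z_3=(a_1,\ b_2,\ -a_1-b_2),\quad & Z_0=(-a_2-b_3,\ -a_3-b_1,\ -a_1-b_2).
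\end{array}
\]
Let $\mu_i$ be the law of $Z_i$, and put
\[
\mu=\tfrac12(\mu_1+\mu_2+\mu_3-\mu_0).
\]
In the $j$-th marginal, $\mu_j$ cancels $\mu_0$, and each of the other two terms gives $\rho_j/2$. So $\mu$ has the correct marginals and $N(\mu)\le1/2$. This is the upper bound in Theorem 3(b).

\subsection{A configuration of lines in characteristic two}
The lower bound uses lines of which no three are concurrent. They belong to the line oval of the quadratic bent function $\mathrm{Tr}(cd)$. For the correspondence between bent functions and line ovals, see Abdukhalikov \cite{abd}.

Let $K\ge3$, and let $s_1,\dots,s_K$ be distinct elements of the algebraic closure of $\mathbb F_2$. They generate a finite field $\mathbb F$. On $\mathbb F^2$ put $X_j(a,b)=a+s_j^2b$, and call $\{X_j=s_j\}$ the \emph{main line} of direction $j$. The main lines $k$ and $l$ meet at the point
\[
p_{kl}=\Big(\frac{s_ks_l}{s_k+s_l},\ \frac1{s_k+s_l}\Big).
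\]
At this point $X_j$ takes the value
\[
Y_j^{kl}=\frac{s_j^2+s_ks_l}{s_k+s_l}=s_j+\frac{(s_j+s_k)(s_j+s_l)}{s_k+s_l}.
\]
So no three main lines meet. For $j\notin\{k,l\}$, call $\{X_j=Y_j^{kl}\}$ an \emph{auxiliary line} of direction $j$. It passes through $p_{kl}$ and is not a main line.

\medskip\noindent\textbf{Lemma 5.} \emph{The $s_j$ can be chosen so that every point other than the $p_{kl}$ lies on auxiliary lines of at most three directions.}

\medskip\noindent\emph{Proof.} Consider auxiliary lines of three distinct directions $h,i,j$, which come from the pairs of indices $I_h,I_i,I_j$. If two of the pairs coincide, the two lines meet only at the corresponding $p_{kl}$. Suppose that the pairs are distinct. The three lines are concurrent exactly when
\[
Y_h^{I_h}(s_i+s_j)^2+Y_i^{I_i}(s_h+s_j)^2+Y_j^{I_j}(s_h+s_i)^2=0 .
\]
Regard the $s$'s as indeterminates. If $I_h=\{k,l\}\ne\{i,j\}$, the first term has a pole along $s_k=s_l$ and the other two do not. The left side is then a nonzero rational function. Choose distinct $s_j$ at which none of these finitely many functions vanishes.

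With this choice, concurrence away from the $p_{kl}$ forces $I_h=\{i,j\}$. If a line of a fourth direction $j'$ passed through the same point, we would also have $I_h=\{i,j'\}$, which is impossible. QED.

\medskip
Let $F_j$ be the function on $\mathbb F$ which equals $1$ at $s_j$, equals $-1/(K-2)$ at the values $Y_j^{kl}$ with $j\notin\{k,l\}$, and vanishes elsewhere. At $p_{kl}$ the sum $\sum_jF_j(X_j)$ equals $2-1=1$. Any other point lies on at most one main line and at most three auxiliary lines. Hence
\begin{equation}\label{range}
-\frac3{K-2}\le\sum_jF_j(X_j)\le1 .
\end{equation}

\subsection{Transfer to phase space}
Assume that the slopes $\tau_j=\tan\theta_j$ are algebraically independent. Let $O\subset\mathbb R$ be the countable ring generated by the $\tau_j$ and all the $(\tau_j-\tau_k)^{-1}$. The assignment $\tau_j\mapsto s_j^2$ extends to a ring homomorphism $c\mapsto\bar c$ from $O$ onto $\mathbb F$. In this subsection $\mathrm{Tr}$ is the field trace from $\mathbb F$ to $\mathbb F_2$.

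The map $c\mapsto(-1)^{\mathrm{Tr}\,\bar c}$ is a character of the additive group of $O$. By Kronecker's approximation theorem there are $\lambda_\nu>0$ with $e^{-i\lambda_\nu c/2}\to(-1)^{\mathrm{Tr}\,\bar c}$ for every $c\in O$. Put
\[
H=O^2,\qquad\xi_\nu(c,d)=\sqrt{\lambda_\nu}\,(c,d),\qquad\sigma(c,d)=(-1)^{\mathrm{Tr}(\bar c\bar d)} .
\]
For $v=(c,d)$ and $v'=(c',d')$ we have $\sigma(v)\sigma(v')\sigma(v+v')=(-1)^{\mathrm{Tr}(\bar c\bar d'+\bar d\bar c')}$, so Lemma 1 applies. Since $\mathrm{Tr}(y^2)=\mathrm{Tr}\,y$, its states satisfy
\begin{equation}\label{certain}
\big\langle\psi_\nu\big|e^{i\sqrt{\lambda_\nu}\,c\,(\hat q+\tau_j\hat p)}\big|\psi_\nu\big\rangle
\ \longrightarrow\ (-1)^{\mathrm{Tr}(\bar c^2s_j^2)}=(-1)^{\mathrm{Tr}(\bar cs_j)} .
\end{equation}

Let $\widehat O$ be the compact dual group of $O$, written additively. It is an $O$-module through $(\tau a)(c)=a(\tau c)$. The formula $y(c)=(-1)^{\mathrm{Tr}(\bar cy)}$ embeds $\mathbb F$ in $\widehat O$ as a submodule, on which $\tau_j$ acts as multiplication by $s_j^2$. So $X_j(a,b)=a+\tau_jb$ extends our previous $X_j$ from $\mathbb F^2$ to $\widehat O^2$. Extend $F_j$ by zero to a Borel function on $\widehat O$.

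Because $\tau_j-\tau_k$ is invertible in $O$, the values of $X_j$ and $X_k$ determine a point of $\widehat O^2$. If both values lie in $\mathbb F$, the point lies in $\mathbb F^2$. Outside $\mathbb F^2$, therefore, at most one term of $\sum_jF_j(X_j)$ is nonzero, and (\ref{range}) holds on all of $\widehat O^2$.

Map phase space into $\widehat O^2$ by sending $(q,p)$ to the pair of characters
\[
a(c)=e^{i\sqrt{\lambda_\nu}\,cq},\qquad b(c)=e^{i\sqrt{\lambda_\nu}\,cp}.
\]
Let $f=\sum_jf_j(X_j)$, where the $f_j$ are real trigonometric polynomials on $\widehat O$. Under this map, each $f_j(X_j)$ becomes a trigonometric polynomial in $x_j$. By (\ref{certain}), the quantum expectation of their sum in $\psi_\nu$ tends to
\[
\ell(f)=\sum_jf_j(s_j).
\]

If $0\le f\le1$, then (\ref{V}) gives $-V\le\ell(f)\le1+V$, and $V$ is finite by Theorem 3(a). It follows that $\ell$ is a well-defined linear functional on such sums, with $\ell(1)=1$ and norm at most $1+2V$. By the Hahn--Banach and Riesz theorems, it is represented by a real measure $\mu$ on $\widehat O^2$ of total mass one, with $N(\mu)\le V$.

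Trigonometric polynomials are dense in the continuous functions on $\widehat O$, so the image of $\mu$ under $X_j$ is the point mass at $s_j$. Integrating (\ref{range}), we get
\[
K=\int\sum_jF_j(X_j)\,d\mu\ \le\ 1+V+\frac{3V}{K-2}.
\]
This is Theorem 3(c).

For $K=3$ the bound is $V\ge1/2$. Any three directions can be carried to three with algebraically independent slopes by a linear symplectic map. Such a map is implemented by a unitary operator and does not change $V$. This completes Theorem 3(b). QED.

\section{Discussion}
For position and momentum, the cost of Wigner's conditions is now known exactly. Correct marginals alone cost no negativity. Adding linearity costs one full unit, so that the supremum of $\|P_\psi\|$ over states is at least $3$, and the elementary formula (\ref{two}) cannot be improved. Adding translation covariance makes the cost infinite.

The value $1$ is also optimal for any finite number of degrees of freedom. Formula (\ref{two}) works there with multidimensional Gaussians. For the lower bound, fix the state of all degrees of freedom but one and integrate out their variables, which cannot increase the negativity.

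With many quadratures, linearity is responsible for only a bounded part of the cost. For almost every $\Theta$, dropping it lowers the optimal constant from $K-1$ by an amount between $1$ and $3$. Booth, Chabaud and Emeriau \cite{booth} proved that Wigner negativity is equivalent to contextuality when all quadratures are measured. Theorem 3 shows that $K$ generic quadratures of a single mode can already certify a negativity larger than $K-4$.

Some questions remain open. We have not determined $N_*(\Theta)$ exactly for $K\ge4$, and the proof of Theorem 3(c) does not cover special directions such as equally spaced ones. We do not know whether the constant $K-1$ of Theorem 1 is attained for $K\ge3$. Finally, the proofs give no bound on the energy of the states $\psi_\nu$, so the rate at which the constants are approached under an energy constraint is not known.

\begin{thebibliography}{99}
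\bibitem{wigner} E. P. Wigner, Quantum-mechanical distribution functions revisited, in \emph{Perspectives in Quantum Theory}, eds. W. Yourgrau and A. van der Merwe, MIT Press (1971).
\bibitem{nassimi} A. Nassimi, Quantum mechanics in phase space, arXiv preprint (June 2007).
\bibitem{srinivas} M. D. Srinivas and E. Wolf, Some nonclassical features of phase-space representations of quantum mechanics, Phys. Rev. D 11, 1477 (1975).
\bibitem{hudson} R. L. Hudson, When is the Wigner quasi-probability density non-negative?, Rep. Math. Phys. 6, 249 (1974).
\bibitem{janssen} A. J. E. M. Janssen, Bilinear phase-plane distribution functions and positivity, J. Math. Phys. 26, 1986 (1985).
\bibitem{werner} R. F. Werner, The uncertainty relation for joint measurement of position and momentum, Quantum Inf. Comput. 4, 546 (2004).
\bibitem{hstz} T. Heinosaari, J. Schultz, A. Toigo and M. Ziman, Maximally incompatible quantum observables, Phys. Lett. A 378, 1695 (2014); arXiv:1312.3499.
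\bibitem{cz} L. Cohen and Y. I. Zaparovanny, Positive quantum joint distributions, J. Math. Phys. 21, 794 (1980).
\bibitem{tsirelson} B. Tsirelson, How often is the coordinate of a harmonic oscillator positive?, arXiv:quant-ph/0611147.
\bibitem{plavala} M. Pl\'avala, T. Heinosaari, S. Nimmrichter and O. G\"uhne, Tsirelson inequalities: detecting cheating and quantumness in a single framework, arXiv:2309.00021.
\bibitem{zaw} L. H. Zaw and V. Scarani, All three-angle variants of Tsirelson's precession protocol, and improved bounds for wedge integrals of Wigner functions, arXiv:2411.03132.
\bibitem{cohen} L. Cohen, Generalized phase-space distribution functions, J. Math. Phys. 7, 781 (1966).
\bibitem{slawny} J. Slawny, On factor representations and the $C^*$-algebra of canonical commutation relations, Commun. Math. Phys. 24, 151 (1972).
\bibitem{gkp} D. Gottesman, A. Kitaev and J. Preskill, Encoding a qubit in an oscillator, Phys. Rev. A 64, 012310 (2001).
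\bibitem{kp} S. Kwapie\'n and A. Pe{\l}czy\'nski, The main triangle projection in matrix spaces and its applications, Studia Math. 34, 43 (1970).
\bibitem{abd} K. Abdukhalikov, Bent functions and line ovals, arXiv:1609.03138.
\bibitem{booth} R. I. Booth, U. Chabaud and P.-E. Emeriau, Contextuality and Wigner negativity are equivalent for continuous-variable quantum measurements, arXiv:2111.13218.
\end{thebibliography}
\end{document}
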